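\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Doubly-nonlinear waveguides with arbitrary self-switching characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a chain with quadratic springs on a cubic foundation, the amplitude of excitation can switch features of the second harmonic on and off. We determine which switching characteristics become available when the foundation is graded and the fundamental harmonic is allowed to deplete. The fraction of the input power delivered at the second harmonic can approximate, uniformly, \emph{any} continuous function of the amplitude with values between 0 and 1. Any number of thresholds can therefore be placed at will, with contrast arbitrarily close to complete. A target with Lipschitz constant $\Lambda$ is met to accuracy $\delta$ within $O(\ln[(2+\Lambda)/\delta])$ conversion lengths, and the order in $\delta$ is optimal. If the foundation satisfies an explicit balance condition, the converted fraction can be prescribed jointly in amplitude and frequency. The results hold for the full chain, driven from rest at its boundary, with an error bounded by a multiple of the square root of the nonlinearity parameter.
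\end{abstract}
\maketitle

\section{Introduction}

A linear phononic crystal sorts waves by frequency and treats all amplitudes alike \cite{Hussein}. Weak nonlinearity makes amplitude a second sorting variable. Cubic springs displace the dispersion branches in proportion to the wave intensity \cite{Narisetti}. Quadratic springs cause second harmonic generation (SHG), which accumulates with distance under the phase matching condition (PMC) \cite{Armstrong,Konotop}.

Jiao and Gonella \cite{JG} combined the two effects in a quadratic chain on a locally-resonant cubic foundation. They showed that the cubic shift can suppress a component of the second harmonic, or can create and destroy PMC, so that the chain switches itself. Their solution treats the second harmonic as a small correction and, as they note, fails once it has accumulated. Strong energy exchange between harmonics in uniform lattices was analyzed by Fronk and Leamy \cite{Fronk}. Giannoulis \cite{Giannoulis} justified the resonant envelope equations for the initial-value problem in a uniform diatomic chain.

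More is known about the envelope equations from optics and atomic physics. Uniform quadratic-cubic media switch at a separatrix intensity \cite{Trillo,Bang}. Chirped gratings give efficient broadband conversion \cite{Suchowski}, and programmable gratings shape the SHG spectrum \cite{Ash}. The yield of a linear sweep through resonance was obtained by Malla \emph{et al.} \cite{Malla}. Closest to our mechanism, Abdullaev \emph{et al.} \cite{Abdullaev} averaged the SHG equations over a rapid periodic modulation of the cubic coefficient. Prescribing the output for a continuum of inputs is a problem of ensemble control, a subject developed for the Bloch equations by Li and Khaneja \cite{Li} and for certain nonlinear systems by Agrachev \emph{et al.} \cite{Agrachev}.

To our knowledge, none of these works determines which switching characteristics a passive doubly-nonlinear waveguide can have. We show that, up to an arbitrarily small error, it can have every continuous characteristic allowed by conservation of energy. The main chain remains uniform and only the foundation is graded. The idea is that a short cubic section shifts the relative phase of the harmonics in proportion to the intensity. A sequence of such sections therefore builds a Fourier series \emph{in the intensity}, and this series acts as the quadratic coupling.

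Section II derives the envelope equations and this synthesis. Section III bounds their error with respect to the full chain. Section IV proves the two main results, an arbitrary amplitude characteristic in logarithmic length and an arbitrary amplitude-frequency characteristic. Section V summarizes them and their limitations. All results are analytical.

\section{Multiple scales analysis}

\subsection{Governing equations and operating point}

We use the architecture of Ref.~\cite{JG}. Cell $n\ge1$ has masses $m_1,m_2$ with displacements $\mathbf u_n=(u_n,v_n)^T$. Spring 1 joins the two masses, spring 2 grounds $m_2$, and spring 3 joins neighboring masses $m_1$. With $s=\epsilon n$, the forces at stretch $\Delta$ are
\begin{equation}
\begin{split}
f_1&=J_2\Delta+\epsilon J_4\,g(s)\Delta^3,\\
f_2&=[G_2+\epsilon d(s)]\Delta+\epsilon G_4\,g(s)\Delta^3,\\
f_3&=K_2\Delta+\epsilon K_3\Delta^2,
\end{split}
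\end{equation}
where $J_2,G_2,K_2>0$ and $K_3\ne0$. The design variables $d$ and $g$ are smooth real functions. The uniform chain of Ref.~\cite{JG} has $J_4=0$, $d=0$ and constant $g$. The equations of motion are
\begin{equation}\label{chain}
\begin{split}
m_1\ddot u_n&=f_3(u_{n+1}-u_n)-f_3(u_n-u_{n-1})-f_1(u_n-v_n),\\
m_2\ddot v_n&=f_1(u_n-v_n)-f_2(v_n).
\end{split}
\end{equation}
The linear waves are determined by
\begin{equation}
\mathbf M=\begin{bmatrix}m_1&0\\0&m_2\end{bmatrix},\qquad
\mathbf K(\xi)=\begin{bmatrix}2K_2(1-\cos\xi)+J_2&-J_2\\-J_2&J_2+G_2\end{bmatrix}.
\end{equation}
We operate at a linear PMC point $(\xi,\omega)$ with $0<\xi<\pi/2$, so that
\begin{equation}
[\mathbf K(j\xi)-j^2\omega^2\mathbf M]\,\mathbf e_j=0,\qquad \mathbf e_j=(\phi_j,q_j)^T,\qquad j=1,2,
\end{equation}
and we assume that $3\omega$ lies above the upper branch. The real vectors $\mathbf e_j$ are normalized to unit mean power flux, $2j\omega K_2\phi_j^2\sin j\xi=1$. The modal stretches of springs 1 and 2 are $p_j=\phi_j-q_j$ and $q_j$. The group velocities
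\begin{equation}
V_j=\frac{K_2\phi_j^2\sin j\xi}{j\omega\,\mathbf e_j^T\mathbf M\mathbf e_j}
\end{equation}
are positive.

The chain starts at rest and is driven by
\begin{equation}\label{drive}
u_0(t)=\sqrt P\,\chi(\epsilon t)\,\phi_1e^{-i(\omega+\epsilon\sigma)t}+c.c.,
\end{equation}
where the smooth ramp $\chi(\tau)$ is 0 for $\tau\le0$ and 1 for $\tau\ge1$. The input power $P$ measures the squared amplitude, and $\sigma$ is a frequency offset. The pair $(P,\sigma)$ ranges over
\[
\mathcal R=[P_1,P_2]\times[-\sigma_0,\sigma_0],\qquad 0<P_1<P_2,\quad \sigma_0\ge0 .
\]
We write $r=\sqrt P$.

\subsection{Second harmonic generation with depletion}

Let $\theta_n=\xi n-\omega t$ and $\tau=\epsilon t$. Both harmonics are retained at leading order:
\begin{equation}\label{ansatz}
\mathbf u_n^0=\sum_{j=1}^2A_j(s,\tau)\,\mathbf e_je^{ij\theta_n}+c.c.,\qquad
\mathbf u_n^{a}=\mathbf u_n^0+\epsilon\sum_{|j|\le6}\mathbf w_j(s,\tau)e^{ij\theta_n}.
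\end{equation}
At $O(\epsilon)$, the $j$th harmonic of Eq.~\eqref{chain} reads
\begin{equation}\label{order1}
[\mathbf K(j\xi)-j^2\omega^2\mathbf M]\mathbf w_j
=\mathbf f_j+2ij\omega\mathbf M\mathbf e_j\,\partial_\tau A_j+2iK_2\phi_j\sin (j\xi)\,\partial_sA_j\,(1,0)^T .
\end{equation}
Here $\mathbf f_j$ is the $j$th harmonic of the $O(\epsilon)$ spring forces evaluated on $\mathbf u^0$, the last two terms occur only for $j=1,2$, and $\mathbf w_{-j}=\bar{\mathbf w}_j$. The matrix is invertible for $j=0$ because $G_2>0$, and for $j\ge3$ by assumption. For $j=1,2$ its kernel is spanned by $\mathbf e_j$, so Eq.~\eqref{order1} is solvable exactly when
\[
(\partial_s+V_j^{-1}\partial_\tau)A_j=ij\omega\,\mathbf e_j^T\mathbf f_j .
\]
The quadratic springs contribute $16iK_3\phi_1\phi_2\sin\xi\sin^2(\xi/2)\bar A_1A_2$ to the first component of $\mathbf f_1$, and $-8iK_3\phi_1^2\sin\xi\sin^2(\xi/2)A_1^2$ to that of $\mathbf f_2$. Adding the foundation terms gives
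\begin{equation}\label{env}
\begin{split}
(\partial_s+V_1^{-1}\partial_\tau)A_1&=-\kappa\bar A_1A_2-ik_1A_1,\\
(\partial_s+V_2^{-1}\partial_\tau)A_2&=\kappa A_1^2-ik_2A_2,
\end{split}
\end{equation}
where
\begin{equation}
\begin{split}
\kappa&=16\omega K_3\phi_1^2\phi_2\sin\xi\sin^2(\xi/2),\qquad
\Gamma_{jl}=J_4p_j^2p_l^2+G_4q_j^2q_l^2,\\
k_j&=j\omega\left[q_j^2d+3g\left(\Gamma_{jj}|A_j|^2+2\Gamma_{12}|A_{3-j}|^2\right)\right].
\end{split}
\end{equation}
The sign of $\mathbf e_2$ is chosen so that $\kappa>0$. The boundary values are $A_1(0,\tau)=r\chi(\tau)e^{-i\sigma\tau}$ and $A_2(0,\tau)=0$.

Both families of characteristics run away from the driver. For $\tau\ge1+s/\min V_j$ the solution depends only on the part of the drive where $\chi=1$. It therefore equals the stationary solution $A_j=\hat A_j(s)e^{-ij\sigma\tau}$, for which $|\hat A_1|^2+|\hat A_2|^2=P$. The quantity to be designed is the converted fraction
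\begin{equation}
\eta(s;P,\sigma)=|\hat A_2(s)|^2/P .
\end{equation}

\subsection{Phase matching conditions under depletion}

In the stationary regime, the mismatch $(k_2-2\sigma/V_2)-2(k_1-\sigma/V_1)$ equals
\begin{equation}\label{mismatch}
m=\nu+\beta d(s)+g(s)\mu,\qquad \mu=P[\mu_0(1-\eta)+\mu_1\eta],
\end{equation}
with
\begin{equation}
\begin{aligned}
\nu&=2\sigma(V_1^{-1}-V_2^{-1}),&\beta&=2\omega(q_2^2-q_1^2),\\
\mu_0&=6\omega(2\Gamma_{12}-\Gamma_{11}),\qquad&\mu_1&=6\omega(\Gamma_{22}-2\Gamma_{12}).
\end{aligned}
\end{equation}
\emph{We assume throughout that $\beta\ne0$ and $\mu_1\ne0$.} We call the foundation \emph{balanced} if $\mu_0=\mu_1$. The cubic mismatch then depends only on the total power and does not drift as conversion proceeds. Balance is needed only in Sec.~IV\,B.

For the foundation of Ref.~\cite{JG}, with $J_4=0\ne G_4$, the standing assumptions say that $q_2^2/q_1^2\ne1,2$. Balance says that $q_2^2/q_1^2=2\pm\sqrt3$. Three observations are useful.

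1) All the conditions can be met together. Take $J_4=0\ne G_4$ and
\begin{equation}
m_1=\frac{5\sqrt3-3}{6},\quad m_2=J_2=1,\quad K_2=\sqrt3-1,\quad G_2=3-\sqrt3 .
\end{equation}
Substitution shows that PMC holds at $\xi=\pi/3$, $\omega=1$, with $\phi_1/q_1=3-\sqrt3$ and $\phi_2/q_2=-\sqrt3$. Since $\phi_2^2/\phi_1^2=1/2$, we get $q_2^2/q_1^2=2-\sqrt3$. Also $V_1\approx0.41$, $V_2\approx0.25$, and all squared frequencies are below $\operatorname{tr}\mathbf M^{-1}\mathbf K(\pi)<7<9\omega^2$.

Because $V_1\ne V_2$, the PMC point persists for nearby parameters. Here $p_2^2/p_1^2=14+8\sqrt3\ne2\pm\sqrt3$, so $\mu_0$ and $\mu_1$ are independent linear forms in $(J_4,G_4)$. Every chain with this independence, including all nearby ones, can be balanced with $\mu_1\neq0$ by a choice of the ratio $J_4:G_4$.

2) A uniform foundation is very restrictive. Let $Z=\hat A_1^2\overline{\hat A_2}/r^3$, so that $|Z|=(1-\eta)\sqrt\eta$. Equation~\eqref{env} gives $\eta'=2\kappa r\Re Z$ and $(\Im Z)'=m\Re Z$. For constant $d$ and $g$ this yields the classical first integral $2\kappa r\Im Z=\int_0^\eta m\,d\eta$ \cite{Armstrong,Trillo}, and hence
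\begin{equation}\label{uniform}
\left|\nu+\beta d+gP\left[\mu_0+\tfrac12(\mu_1-\mu_0)\eta\right]\right|\sqrt\eta\le2\kappa r(1-\eta).
\end{equation}
Thus $\eta\ge1-\delta$ is possible only within $O(\delta)$ of one straight line in the $(P,\nu)$ plane.

3) No grading can accelerate conversion. For any profiles, $|\eta'|\le2\kappa r(1-\eta)\sqrt\eta$, so
\begin{equation}\label{speed}
1-\eta(L)\ge\sech^2(\kappa rL)\ge e^{-2\kappa rL}.
\end{equation}
We call $1/(\kappa r)$ the conversion length.

\subsection{Synthesis of an amplitude-dependent coupling}

Write $\beta d=\Phi'$ and $g=\Psi'$, and set
\[
\hat A_1=ra\,e^{-i\vartheta},\qquad
\hat A_2=rb\,e^{-2i\vartheta-i(\nu s+\Phi+\Psi\mu)},\qquad
\vartheta=\int_0^s(k_1-\sigma/V_1)\,ds' .
\]
The derivative of $\nu s+\Phi+\Psi\mu$ is $m+\Psi\mu'$, and $\mu'=P(\mu_1-\mu_0)\eta'$. The stationary equations therefore become, exactly,
\begin{equation}\label{ab}
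\begin{split}
a'&=-re^{-i\nu s}\,\bar c\,\bar ab,\\
b'&=re^{i\nu s}c\,a^2+2ir^3(\mu_1-\mu_0)\Im\!\left(e^{i\nu s}\,\partial_\mu c\;a^2\bar b\right)b,
\end{split}
\end{equation}
with $a(0)=1$, $b(0)=0$, $\eta=|b|^2$ and
\begin{equation}\label{c}
c(s,\mu)=\kappa\,e^{i[\Phi(s)+\Psi(s)\mu]} .
\end{equation}
Equations~\eqref{ab} make sense, and conserve $|a|^2+|b|^2$, for other functions $c$ as well. We now show that a large class of these can be imitated.

\medskip\noindent\textbf{Synthesis rule.} \emph{Let
\begin{equation}\label{C}
\mathcal C(s,\mu)=\sum_l c_l(s)e^{it_l\mu},\qquad \sum_l|c_l(s)|\le\kappa,
\end{equation}
be a finite sum with real $t_l$ and piecewise Lipschitz $c_l$ on $[0,L]$. Then there are smooth, compactly supported profiles $d,g$ whose output $\eta(L)$ is arbitrarily close, uniformly on $\mathcal R$, to that of Eqs.~\eqref{ab} with $c=\mathcal C$.}
\medskip

The proof uses the chattering argument of control theory \cite{Gamkrelidze}. Divide $[0,L]$ into intervals of length at most $\ell$, with the discontinuities of the $c_l$ among the nodes, and freeze the $c_l$ on each interval. On a fraction $|c_l|/\kappa$ of the interval set $(\Phi,\Psi)=(\arg c_l,t_l)$. Split the remainder equally between $(0,0)$ and $(\pi,0)$. The mean of Eq.~\eqref{c} over the interval is then the frozen $\mathcal C$, identically in $\mu$.

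The right side of Eqs.~\eqref{ab} is real-linear in the function $c$. Since $|\Psi|\le\max|t_l|$, it is bounded and Lipschitz in $(s,a,b)$ for each held value of $(\Phi,\Psi)$, uniformly on $\mathcal R$ and in $\ell$. Started from the same state, the two systems therefore differ after one interval by at most a constant times its squared length. By Gronwall's inequality they differ by $O(\ell)$ at $s=L$. Smoothing the jumps of $\Phi$ and $\Psi$ on a set of total length $\ell$ adds another $O(\ell)$. Extend both functions as constants beyond $L$, and take $d=\Phi'/\beta$ and $g=\Psi'$. This proves the rule.

Physically, each smoothed jump of $\Psi$ is a short hardening or softening section of the foundation. Each smoothed jump of $\Phi$ is a short linear detuning.

\section{Full-scale error bound}

We now verify that the envelope equations describe the actual motion.

\medskip\noindent\textbf{Error bound.} \emph{Fix smooth profiles $d,g$ and a slow time $T$. There are constants $C,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$ and $(P,\sigma)\in\mathcal R$, the solution of Eqs.~\eqref{chain} and \eqref{drive} starting from rest exists for $0\le t\le T/\epsilon$ and satisfies}
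\begin{equation}\label{error}
\sum_{n\ge1}\left(|\mathbf u_n-\mathbf u_n^0|^2+|\dot{\mathbf u}_n-\dot{\mathbf u}_n^0|^2\right)\le C\epsilon .
\end{equation}

The argument follows the residual method of Refs.~\cite{KSM,Giannoulis}. Two further ingredients are needed: existence of the envelopes over any distance, and an estimate at the driven end.

\subsection{Existence of the envelopes}

Turn the drive off smoothly after $\tau=T+1$, which does not affect earlier times, and regard $s$ as the evolution variable. The semilinear system \eqref{env} has a smooth solution, compactly supported in $\tau$, for as long as it remains bounded. If $V_1=V_2$, then $|A_1|^2+|A_2|^2$ is constant along characteristics. Otherwise, in the variables $s$ and $\zeta=\tau-s/V_2$,
\[
\partial_s\left(|A_1|^2+|A_2|^2\right)+(V_1^{-1}-V_2^{-1})\,\partial_\zeta|A_1|^2=0 .
\]
Hence $E=\int(|A_1|^2+|A_2|^2)\,d\zeta$ is conserved. Integration over $[0,s]\times(-\infty,\zeta]$ gives
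\[
|V_1^{-1}-V_2^{-1}|\int_0^s|A_1(s',\zeta)|^2ds'\le E .
\]
Since $k_2$ is real, $\partial_s|A_2|\le\kappa|A_1|^2$ at fixed $\zeta$, so $A_2$ is bounded. Then $|A_1|$ grows at most exponentially along its own characteristics. The solution thus exists for all $s$. It vanishes for $s\ge\tau\max V_j$, and its derivatives are bounded for $\tau\le T$, uniformly on $\mathcal R$.

\subsection{Comparison with the exact motion}

Solve Eq.~\eqref{order1} for the $\mathbf w_j$, taking $\mathbf w_j\perp\mathbf e_j$ for $j=1,2$. By Taylor's formula, $\mathbf u^a$ satisfies Eq.~\eqref{chain} up to a residual that is $O(\epsilon^2)$ on $O(1/\epsilon)$ cells and zero elsewhere. The $\ell^2$ norm of the residual is therefore $O(\epsilon^{3/2})$. Moreover, $\mathbf u^a$ starts from rest and $u_0-u_0^a=O(\epsilon)$.

The difference $\mathbf D=\mathbf u-\mathbf u^a$ obeys the equations of the uniform linear chain with a clamped end, forced by three terms. Measure $(\mathbf D,\dot{\mathbf D})$ in the energy norm $\|\mathbf D\|$ of that chain. This norm is conserved by free motion, and it is equivalent to the $\ell^2$ norm because $G_2>0$. The first forcing term is the residual. The second is the difference of the $O(\epsilon)$ spring forces, of size at most $C\epsilon(\|\mathbf D\|+\epsilon)$ while $\|\mathbf D\|\le1$. The third is the force $F(t)=K_2(u_0-u_0^a)=O(\epsilon)$ on the first mass $m_1$.

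Integrating $|F|$ over time would give only $O(1)$, so we use a smoothing estimate of Kato's type \cite{Kato}. The functions $\sqrt{2/\pi}\sin kn$, $0<k<\pi$, diagonalize the clamped chain. On either branch let $\Omega(k)$ be the frequency and $\varphi(k)$ the first component of the mass-normalized mode. The energy produced by $F$ alone is
\begin{equation}
\frac1\pi\sum_{\rm branches}\int_0^\pi\varphi^2\sin^2k\,\left|\int_0^tF(t')e^{i\Omega t'}dt'\right|^2dk\le C\int_0^tF^2dt'=O(\epsilon).
\end{equation}
The inequality follows from $\Omega\,d\Omega=K_2\varphi^2\sin k\,dk$ and Plancherel's theorem.

Duhamel's formula now gives
\[
\|\mathbf D(t)\|\le C\sqrt\epsilon+C\epsilon\int_0^t\|\mathbf D\|\,dt',\qquad t\le T/\epsilon .
\]
Thus $\|\mathbf D\|\le Ce^{CT}\sqrt\epsilon$. For small $\epsilon$ this stays below 1, so the solution and the estimate extend over the whole interval. Finally, $\mathbf u^a-\mathbf u^0$ and its time derivative have $\ell^2$ norm $O(\sqrt\epsilon)$, which proves Eq.~\eqref{error}.

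\section{Application to waveguides with prescribed self-switching}

We say that profiles $d,g$ \emph{realize} a target $\eta_*$ to accuracy $\delta$ in length $L$ if
\[
|\eta(L;P,\sigma)-\eta_*(P,\sigma)|\le\delta\qquad\text{for all }(P,\sigma)\in\mathcal R .
\]
By Sec.~III this is a statement about the full chain. For any fixed $T$ and $1+L/\min V_j\le\epsilon t\le T$, the cell $n=\lfloor L/\epsilon\rfloor$ moves as
\begin{equation}
\mathbf u_n(t)=\sum_{j=1}^2\hat A_j(L)\,\mathbf e_j\,e^{ij[\xi n-(\omega+\epsilon\sigma)t]}+c.c.+O(\sqrt\epsilon).
\end{equation}
The second harmonic carries the fraction $\eta_*$ of the power, up to $\delta+O(\sqrt\epsilon)$. The same passive chain does this for every drive in $\mathcal R$.

\subsection{Application 1: Arbitrary amplitude switch via one graded insert}

\noindent\textbf{Result 1.} \emph{Let $\sigma_0=0$ and $0<\delta<1$. Every continuous $\eta_*:[P_1,P_2]\to[0,1]$ can be realized to accuracy $\delta$. If $\eta_*$ has Lipschitz constant $\Lambda$, this can be done in length
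\begin{equation}\label{length}
L\le C\ln\frac{2+\Lambda}{\delta},
\end{equation}
where $C$ depends only on the constants of the chain, its operating point, and $P_1,P_2$. If $\eta_*$ takes the value 1, every realization has $L\ge\ln(1/\delta)/(2\kappa\sqrt{P_2})$.}
\medskip

The lower bound is Eq.~\eqref{speed}. Lipschitz functions are dense among continuous ones, so it remains to prove Eq.~\eqref{length}. The design has three sections:
\begin{equation}\label{three}
\mathcal C=\begin{cases}\kappa&\text{over a length }2S,\\ iW(\mu/\mu_1)&\text{over a length }1,\\ \kappa&\text{over a length }3S,\end{cases}
\end{equation}
where $W$ is a real trigonometric polynomial. The first section converts nearly all the power, which pins $\mu$ at $\mu_1P$ even without balance. The insert imprints $W(P)$ on the weak remaining fundamental. The last section amplifies this imprint by back-conversion. Only the insert is graded. All constants below depend only on the quantities listed in Result 1.

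\emph{Choice of the insert.} Clip $\eta_*$ to $[\delta/4,1-\delta/4]$ and define
\begin{equation}\label{z}
z_*=\left(\frac{1-\sqrt{\eta_*}}{1+\sqrt{\eta_*}}\right)^{1/2},\qquad
W_*(P)=\frac1r\arsinh\!\left(z_*e^{-\kappa rS}\right).
\end{equation}
Extend $W_*$ periodically by reflection at $P_1$ and $P_2$. Its maximum and its Lipschitz constant are at most $C(1+S+\Lambda/\delta)e^{-\kappa\sqrt{P_1}S}$. By the Cauchy--Schwarz inequality and Parseval's identity, a bound of the same form holds for the sum of the moduli of its Fourier coefficients.

Take $S=C_1\ln[(2+\Lambda)/\delta]$, with $C_1$ so large that this sum is at most $\kappa$ and the Lipschitz constant is at most 1. The Fej\'er means of $W_*$ keep both bounds and converge uniformly. Let $W$ be one of them. Then Eq.~\eqref{three} is of the form \eqref{C}.

\emph{First section.} Put $\gamma=e^{-2\kappa rS}$. Equations~\eqref{ab} give $a=\sech\kappa rs$ and $b=\tanh\kappa rs$. At the end of the section, $a=2\gamma+O(\gamma^3)$ and $b=1+O(\gamma^2)$.

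\emph{Insert.} Since $\mathcal C$ and $\partial_\mu\mathcal C$ are bounded, we have $a=O(\gamma)$ and $b'=O(\gamma^2)$ throughout. Hence $b=1+O(\gamma^2)$, $\mu=\mu_1P+O(\gamma^2)$, and $a'=irW(P)\bar a+O(\gamma^3)$. At the exit,
\begin{equation}\label{XY}
a=X+iY+O(\gamma^3),\qquad X=2\gamma\cosh[rW(P)],\qquad Y=2\gamma\sinh[rW(P)].
\end{equation}

\emph{Last section.} Let $x$ be $\kappa r$ times the distance from the insert, and let $N=|a|^2=1-\eta$. Then $N_x=-2\Re(a^2\bar b)$ and $(a^2\bar b)_x=3N^2-2N$, so
\begin{equation}\label{N}
N_{xx}=4N-6N^2 .
\end{equation}
Compare $N$ with
\begin{equation}
N_*=X^2e^{-2x}+\frac{Y^2e^{2x}}{(1+Y^2e^{2x}/4)^2}.
\end{equation}
The second term is a translate of $\sech^2x$ (or zero) and solves Eq.~\eqref{N} exactly. The residual of $N_*$ is therefore at most $6X^4+12X^2Y^2=O(\gamma^4)$, and $\int_0^\infty N_*dx\le3$ for small $\gamma$.

By Eq.~\eqref{XY}, the difference $D=N-N_*$ and its derivative are $O(\gamma^4)$ at $x=0$. It satisfies $D_{xx}-4D=-6(2N_*+D)D+O(\gamma^4)$. Variation of constants gives
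\[
e^{-2x}|D(x)|\le C\gamma^4+\frac32\int_0^x(2N_*+|D|)\,e^{-2x'}|D|\,dx' .
\]
As long as $\int_0^x|D|\,dx'\le1$, Gronwall's inequality yields $|D|\le C\gamma^4e^{2x}$. Within the section $e^{2x}\le\gamma^{-3}$, so both $|D|$ and its integral are $O(\gamma)$. For $C_1$ large the proviso is thus never violated.

At the end of the section we obtain
\begin{equation}
\eta(L)=\left(\frac{1-z^2}{1+z^2}\right)^2+O(\gamma),\qquad z=e^{\kappa rS}\sinh[rW(P)].
\end{equation}
For $W=W_*$ we would have $z=z_*$, and the leading term would equal the clipped target. Fix $C_1$ so that the $O(\gamma)$ term is at most $\delta/4$. Then choose the Fej\'er mean, and finally the profiles from the synthesis rule, each with error at most $\delta/4$. Together with the clipping, the total error is at most $\delta$. Since $L=5S+1$, Result 1 follows.

In particular, take any pattern of on and off intervals in $P$, separated by transition zones of width $w$. Linear interpolation gives $\Lambda=1/w$. One chain of length $O(\ln[(2+1/w)/\delta])$ then converts at least $1-\delta$ of the power on every on interval and at most $\delta$ on every off interval, however many there are.

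\subsection{Application 2: Arbitrary amplitude-frequency switch via swept PMC}

\noindent\textbf{Result 2.} \emph{Suppose that the foundation is balanced and $V_1\ne V_2$. For any $\sigma_0>0$ and $0<\delta<1$, every continuous $\eta_*:\mathcal R\to[0,1]$ can be realized to accuracy $\delta$.}
\medskip

Here the PMC frequency is swept slowly along the chain, so that each frequency is converted at its own location. The coupling at that location is given the required dependence on amplitude. Balance makes $\mu=\mu_1P$ constant and removes the last term of Eqs.~\eqref{ab}. Since $V_1\ne V_2$, we may use $\nu$ in place of $\sigma$.

\emph{One resonance.} The local problem is
\begin{equation}\label{LZ}
a_x=-he^{-ix^2/2}\,\bar ab,\qquad b_x=he^{ix^2/2}a^2,\qquad |a|^2+|b|^2=1 .
\end{equation}
For constant $h$, any solution with $\eta(-x_0)=O(1/x_0)$ satisfies
\begin{equation}\label{F}
\eta(x_0)=\mathcal F(2\pi h^2)+o(1),\qquad \mathcal F(\lambda)=1-\frac{\ln(2-e^{-\lambda})}{\lambda},
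\end{equation}
as $x_0\to\infty$, uniformly for $h$ in compact subsets of $(0,\infty)$. The function $\mathcal F$ is due to Malla \emph{et al.} \cite{Malla}, who obtained it as the many-particle limit of a quantum model. The Appendix proves the uniform classical statement needed here. The function $\ln(2-e^{-\lambda})$ is bounded and strictly concave, and it leaves the origin with unit slope. Hence $\mathcal F$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$.

\emph{Choice of the coupling.} Let $\nu_m=1+\max_{\mathcal R}|\nu|$. Extend $\eta_*$ continuously to $|\nu|\le\nu_m$ and clip it to $[\delta/4,1-\delta/4]$. By the Stone--Weierstrass theorem, the positive function
\begin{equation}
H_*(\nu,P)=\left[\frac{\mathcal F^{-1}(\eta_*)}{2\pi P}\right]^{1/2}
\end{equation}
is a uniform limit of real trigonometric polynomials in $P$ whose coefficients are smooth in $\nu$. Fix one such $H>0$ with $|\mathcal F(2\pi PH^2)-\eta_*|\le\delta/4$. For a small sweep rate $\alpha$, set
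\begin{equation}
\mathcal C(s,\mu)=\sqrt\alpha\;H(\nu_m-\alpha s,\,\mu/\mu_1)\;e^{-i(\nu_ms-\alpha s^2/2)},\qquad L=\frac{2\nu_m}{\alpha}.
\end{equation}
The factor $\sqrt\alpha$ ensures the bound in Eq.~\eqref{C} once $\alpha$ is small.

Put $x=\sqrt\alpha\,[s-(\nu_m-\nu)/\alpha]$ and absorb a constant phase in $b$. Equations~\eqref{ab} become Eqs.~\eqref{LZ} with the real coefficient $h(x)=rH(\nu-\sqrt\alpha\,x,P)$, on an interval containing $|x|\le\alpha^{-1/2}$. The maximum and the total variation of $h$ are bounded independently of $\alpha$, $\nu$ and $P$.

\emph{Away from resonance.} Let $I=e^{ix^2/2}a^2\bar b$, so that $|I|\le1$. Equations~\eqref{LZ} give $\eta_x=2h\Re I$ and $(\Im I)_x=x\Re I$. Therefore
\begin{equation}
\eta_x=\left(\frac{2h}{x}\Im I\right)_x-\left(\frac{2h}{x}\right)_x\Im I .
\end{equation}
On any interval contained in $|x|\ge x_0$, the fraction $\eta$ thus changes by at most $(6\max|h|+2\int|h_x|\,dx)/x_0$. In particular, $\eta=O(1/x_0)$ at $x=-x_0$, and the output differs from the value at $x=x_0$ by $O(1/x_0)$.

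\emph{Near resonance.} On $|x|\le x_0$, the function $h$ tends uniformly to the constant $rH(\nu,P)$ as $\alpha\to0$. Choose $x_0$ large and then $\alpha$ small. Continuous dependence and Eq.~\eqref{F} put the output within $\delta/4$ of $\mathcal F(2\pi PH^2)$, uniformly on $\mathcal R$. Applying the synthesis rule with error $\delta/4$ completes the proof of Result 2.

By Eq.~\eqref{uniform}, a uniform chain converts almost completely only near one line of the power-frequency plane. With grading, the on and off regions can be any two disjoint closed subsets of $\mathcal R$.

\section{Conclusion}

We have shown that the self-switching mechanism of Jiao and Gonella becomes universal when the foundation is graded. It can control essentially all of the transmitted power, and it can follow any continuous amplitude characteristic. For Lipschitz characteristics, the required length grows only logarithmically with sharpness and accuracy. With a balanced foundation, amplitude and frequency can be selected jointly. These statements apply to the exact motion of the boundary-driven chain.

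The results are asymptotic in the weakness of the nonlinearity. The profiles $d$ and $g$ are fixed first, and they become large and finely structured as $\delta$ decreases. The parameter $\epsilon$ must then be small enough for that design. We have not estimated how small, so Eq.~\eqref{length} bounds the number of conversion lengths and not the number of cells, $L/\epsilon$. The frequency window has physical width $2\epsilon\sigma_0$, although $\sigma_0$ is arbitrary. Damping, operation at a band edge, and times beyond $O(1/\epsilon)$ are not covered.

\appendix*
\section{Derivation of Eq.~\eqref{F}}

We use a reduction of the three-wave Lax pair \cite{ZM}, together with the idea of separating level crossings by a compatible flow \cite{Sinitsyn}. We also use the Landau--Zener formula \cite{Zener}. It states that two levels with constant coupling $w$, whose energy difference varies at constant rate $\varrho$, exchange population with probability $1-e^{-2\pi|w|^2/|\varrho|}$.

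For constant $h$, put $A=ha$ and $B=i\sqrt2\,hb\,e^{-ix^2/2}$. Equations~\eqref{LZ} become
\[
A_x=i\bar AB/\sqrt2,\qquad B_x=i\sqrt2A^2-ixB .
\]
Direct multiplication shows that these are equivalent to $\mathsf H_x-\mathsf G_y=i[\mathsf H,\mathsf G]$, where $y$ is an auxiliary variable and
\begin{equation}
\mathsf H=\begin{bmatrix}y&A&B\\ \bar A&x/\sqrt2&A\\ \bar B&\bar A&-y\end{bmatrix},\qquad
\mathsf G=\frac1{\sqrt2}\begin{bmatrix}x/\sqrt2&-A&0\\-\bar A&y&A\\0&\bar A&-x/\sqrt2\end{bmatrix}.
\end{equation}
The systems $i\psi_y=\mathsf H\psi$ and $i\psi_x=\mathsf G\psi$ are therefore compatible. Let $U(x,y)$ propagate the first from $-y$ to $y$ at fixed $x$. The entries $A$ and $B$ are bounded in terms of $h$ alone, which makes the estimates below uniform.

\emph{Between crossings.} The diagonal entries of $\mathsf H$ cross at $y=x/\sqrt2$ for levels $(1,2)$, at $y=0$ for $(1,3)$, and at $y=-x/\sqrt2$ for $(2,3)$. Let $\rho$ be the distance from $y$ to the nearest crossing. For large $\rho$, the eigenvalue gaps of $\mathsf H$ exceed $\rho/2$, and its eigenvectors are within $O(1/\rho)$ of the coordinate vectors.

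Since $\mathsf H_y$ is diagonal, its off-diagonal elements in the eigenbasis are $O(1/\rho)$. The nonadiabatic couplings, which are these elements divided by the gaps, are $O(\rho^{-2})$. On any interval where $\rho\ge y_0$, the propagator is thus a diagonal unitary matrix up to $O(1/y_0)$. In particular, the limit
\[
\Pi(x)=\lim_{y\to\infty}|U_{31}(x,y)|^2
\]
exists.

\emph{Invariance.} Compatibility gives $U(x_2,y)=R(y)U(x_1,y)R(-y)^{-1}$, where $R(y)$ propagates the second system from $x_1$ to $x_2$. In $\mathsf G$, levels 1 and 3 couple only to level 2, which is detuned by an amount of order $|y|$. Passing to the interaction picture and integrating by parts shows that $R(\pm y)$ is diagonal unitary up to $O(1/|y|)$. Hence $\Pi$ is independent of $x$.

\emph{At the crossings.} Fix $y_0$ and let $|x|$ be large. Within $y_0$ of a crossing, the spectator level is detuned by an amount of order $|x|$. The same integration by parts decouples it as $|x|\to\infty$. What remains is a Landau--Zener problem on a finite window, and the adiabatic estimate above bounds the truncation error by $O(1/y_0)$.

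Let $\lambda=2\pi h^2$. Letting first $|x|$ and then $y_0$ grow, we find that the transition probabilities are, up to $o(1)$,
\[
1-e^{-\lambda[1-\eta(x)]}\ \ \text{at }(1,2)\text{ and }(2,3),\qquad 1-e^{-\lambda\eta(x)}\ \ \text{at }(1,3).
\]

At $x=-x_0$ the crossings occur in the order $(1,2)$, $(1,3)$, $(2,3)$. The middle one is inactive because $\eta(-x_0)\to0$. Level 3 is reached from level 1 only through level 2, so $\Pi=(1-e^{-\lambda})^2+o(1)$. At $x=x_0$ the order is reversed, and level 3 can be reached only at the $(1,3)$ crossing, so $\Pi=1-e^{-\lambda\eta(x_0)}+o(1)$. Equating the two expressions gives
\[
e^{-\lambda\eta(x_0)}=e^{-\lambda}(2-e^{-\lambda})+o(1),
\]
which is Eq.~\eqref{F}.

\begin{thebibliography}{99}
\bibitem{Hussein} M. I. Hussein, M. J. Leamy, and M. Ruzzene, Appl. Mech. Rev. \textbf{66}, 040802 (2014).
\bibitem{Narisetti} R. K. Narisetti, M. J. Leamy, and M. Ruzzene, J. Vib. Acoust. \textbf{132}, 031001 (2010).
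\bibitem{Armstrong} J. A. Armstrong, N. Bloembergen, J. Ducuing, and P. S. Pershan, Phys. Rev. \textbf{127}, 1918 (1962).
\bibitem{Konotop} V. V. Konotop, Phys. Rev. E \textbf{54}, 4266 (1996).
\bibitem{JG} W. Jiao and S. Gonella, Phys. Rev. E \textbf{99}, 042206 (2019); arXiv:1901.07707.
\bibitem{Fronk} M. D. Fronk and M. J. Leamy, Phys. Rev. E \textbf{100}, 032213 (2019).
\bibitem{Giannoulis} J. Giannoulis, \emph{Transport and generation of macroscopically modulated waves in diatomic chains}, arXiv:1105.1552.
\bibitem{Trillo} S. Trillo and S. Wabnitz, Opt. Lett. \textbf{17}, 1572 (1992).
\bibitem{Bang} O. Bang, T. W. Graversen, and J. F. Corney, \emph{Accurate switching intensities and length scales in quasi-phase-matched materials}, arXiv:nlin/0101052.
\bibitem{Suchowski} H. Suchowski, G. Porat, and A. Arie, Laser Photonics Rev. \textbf{8}, 333 (2014).
\bibitem{Ash} B. A. Ash \emph{et al.}, \emph{Programmable nonlinearity within nanophotonic waveguides}, arXiv:2610.02024.
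\bibitem{Malla} R. K. Malla, V. Y. Chernyak, C. Sun, and N. A. Sinitsyn, Phys. Rev. Lett. \textbf{129}, 033201 (2022); arXiv:2112.12302.
\bibitem{Abdullaev} F. Kh. Abdullaev, M. \"Ogren, and J. S. Yuldashev, \emph{Matter waves in atomic-molecular condensates with Feshbach resonance management}, arXiv:2105.10181.
\bibitem{Li} J.-S. Li and N. Khaneja, IEEE Trans. Autom. Control \textbf{54}, 528 (2009).
\bibitem{Agrachev} A. Agrachev, Yu. Baryshnikov, and A. Sarychev, ESAIM Control Optim. Calc. Var. \textbf{22}, 921 (2016).
\bibitem{Gamkrelidze} R. V. Gamkrelidze, \emph{Principles of Optimal Control Theory} (Plenum, New York, 1978).
\bibitem{KSM} P. Kirrmann, G. Schneider, and A. Mielke, Proc. R. Soc. Edinburgh A \textbf{122}, 85 (1992).
\bibitem{Kato} T. Kato, Math. Ann. \textbf{162}, 258 (1966).
\bibitem{ZM} V. E. Zakharov and S. V. Manakov, JETP Lett. \textbf{18}, 243 (1973).
\bibitem{Sinitsyn} N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra, and C. Sun, Phys. Rev. Lett. \textbf{120}, 190402 (2018).
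\bibitem{Zener} C. Zener, Proc. R. Soc. London A \textbf{137}, 696 (1932).
\end{thebibliography}

\end{document}
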